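\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sq}{S_q(d,d)}
\newcommand{\dG}{\dot{\Gamma}}
\newcommand{\dS}{\dot{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Des}{Des}
\newcommand{\BarC}{\mathrm{Bar}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

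\title{Comparing Ext-groups of $\GL_d(\Fq)$ and of the quantum Schur algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G=\GL_d(\Fq)$, let $\kk$ be a field of characteristic $p>0$ with $p\nmid q(q-1)$, and let $\ell$ be the order of $q$ in $\kk$. Extending work of Cline, Parshall and Scott, Deturck proved that Ext-groups over the quantum Schur algebra and over $\kk G$ agree up to a degree which is the sum of two bounds, one for each variable. We give a short proof of this theorem. It uses Maschke's theorem and one complex, the cokernel of inflation on bar cochains, and it treats all degrees at once. We also give direct proofs of Deturck's application to the cohomology of $G$ in degree at most $3(\ell-1)$, and of the Ext computation on which that application relies.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and $G=\GL_d(\Fq)$. Fix a field $\kk$ of characteristic $p>0$ with $p\nmid q(q-1)$, and write $\ell\geq 2$ for the order of $q$ in $\kk^\times$. The image $C_d$ of $\kk G$ in the endomorphisms of the permutation module on complete flags is known as the cuspidal algebra. By a theorem of Cline, Parshall and Scott \cite{CPS}, there is an equivalence $\alpha$ from $C_d$-modules to modules over the $q$-Schur algebra $\Sq$. Its inverse, followed by inflation along $\kk G\to C_d$, gives a natural map
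\begin{equation}\label{eq:map}
\Ext^n_{\Sq}(\alpha(M),\alpha(N))\simeq \Ext^n_{C_d}(M,N)\longrightarrow \Ext^n_{\kk G}(M,N).
\end{equation}

The source of this map is more accessible than its target, so one wants to know when it is bijective. This holds for $M=\kk$ and $n\leq \ell-1$ by \cite[Theorem 12.4]{CPS}, and Shalotenko \cite{Sha} treated further modules $M$. Their arguments use a resolution of $M$ whose first terms stay projective over $\kk G$. Deturck \cite{Det} had the idea of resolving both variables. Following Touz\'e \cite{Tou}, he introduced bounds $p(M,\ell)$ and $i(N,\ell)$, recalled in Definition \ref{def:bounds}, and proved that they add up.

\begin{theorem}[{\cite[Theorem 1.1]{Det}}]\label{thm:main}
For all $C_d$-modules $M$ and $N$, the map \eqref{eq:map} is bijective for $n\leq p(M,\ell)+i(N,\ell)$ and injective for $n=p(M,\ell)+i(N,\ell)+1$.
\end{theorem}

The proof in \cite{Det} obtains projective $\kk G$-modules from a computation with an idempotent of the Hecke algebra, and injective ones by duality. It then compares the two sides of \eqref{eq:map} separately in four ranges of degrees. The cases arise because dimension shifting for Ext breaks down in degree zero. In degree $p(M,\ell)+i(N,\ell)$, for instance, it presents Ext only as a quotient of a Hom-space.

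We simplify both steps. First, the modules in question are induced from subgroups of order prime to $p$, so they are projective and injective by Maschke's theorem. Second, we shift dimensions in the complex which measures the failure of \eqref{eq:map} to be bijective. For this complex, shifting is valid in every degree, and there is nothing in degree $\leq 0$. The theorem follows with no case distinction. The use of such a relative complex is a standard device of homological algebra, and the use of two resolutions is Deturck's. Bounds which add up in this way also occur, for corner algebras $eAe$, in the work of Auslander, Platzeck and Todorov \cite{APT}.

The same complex leads quickly to the main application in \cite{Det}. It concerns the divided flag module $\dG^d$, that is, the Steinberg module over $\kk$.

\begin{theorem}[{\cite[Section 4]{Det}}]\label{thm:application}
Let $d\geq 2$ and $n\leq 3(\ell-1)$. Then \eqref{eq:map} is an isomorphism
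\[
\Ext^n_{\Sq}(\Lambda_q^d,\Gamma_q^d)\simeq H^n(G,\dG^d).
\]
These spaces have dimension $1$ if $d\in\{m\ell,m\ell+1\}$ and $n\in\{m(\ell-2),m(\ell-2)+1\}$ for some $m\geq1$. Otherwise they are zero.
\end{theorem}

In \cite{Det}, the left-hand side is found from an explicit basis for the homology of a bar complex \cite[Theorem 4.12]{Det}. That basis is established by an induction modelled on \cite{RV}, using ribbon Schur functors and blocks of the $q$-Schur algebra. We obtain the same basis in Theorem \ref{thm:bar} by splitting the underlying algebra into truncated polynomial algebras. This method comes from the homology of braid groups. It is due to Markaryan \cite{Mar} in characteristic zero and to Callegaro \cite{Cal} in characteristic $p$, and the dimensions of the homology groups can already be read off from \cite{Cal}. For $q=1$, the link between these Ext-groups and bar complexes goes back to Akin \cite{Akin}.

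The paper has three parts. Section \ref{sec:morita} recalls the Morita equivalence, which is needed to state the results. Section \ref{sec:ext} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:example} proves Theorems \ref{thm:application} and \ref{thm:bar}. No result of \cite{Det} is used. In particular we do not need, and do not reprove, the sum-diagonal adjunction or the exact values of the bounds found there.

\section{The Morita equivalence}\label{sec:morita}

This section fixes notation and contains nothing new. Our reference is \cite{BDK}, and our sign conventions are those of \cite{Det}. All modules are finite-dimensional.

\subsection{The Hecke algebra and the $q$-Schur algebra}

Put $I=\{1,\dots,d-1\}$. Let $W$ be the symmetric group on $d$ letters, with simple transpositions $s_i$ ($i\in I$) and length function $w\mapsto|w|$. The Hecke algebra $\HH$ has a basis $(T_w)_{w\in W}$. Writing $T_i=T_{s_i}$, its product is determined by
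\[
T_wT_i=T_{ws_i}\quad\text{if }|ws_i|>|w|,\qquad (T_i-q)(T_i+1)=0.
\]
For a composition $\nu$ of $d$, let $J(\nu)$ be the set of $i\in I$ which are not partial sums of $\nu$. Let $V_\nu$ be the right $\HH$-module with one generator $v_\nu$ and relations $v_\nu T_i=-v_\nu$ for $i\in J(\nu)$. The tensor space and the $q$-Schur algebra are
\[
V^{\otimes d}=\bigoplus_\nu V_\nu,\qquad \Sq=\End_{\HH}(V^{\otimes d}),
\]
where $\nu$ runs over the compositions of $d$ into $d$ non-negative parts.

\begin{definition}
For a right $\HH$-module $Y$, set
\[
\Gamma^\nu Y=\bigcap_{i\in J(\nu)}\ker(T_i+1)=\Hom_\HH(V_\nu,Y),\qquad
S^\nu Y=Y\Big/\sum_{i\in J(\nu)}Y(T_i+1).
\]
For $Y=V^{\otimes d}$, these are the quantum divided and symmetric powers $\Gamma_q^\nu$ and $S_q^\nu$. The quantum exterior power is $\Lambda_q^d=V^{\otimes d}/\sum_{i\in I}\ker(T_i+1)$. We write $d$ for the composition $(d)$.
\end{definition}

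\subsection{The cuspidal algebra}

Let $\FF_\nu$ be the set of flags in $\Fq^d$ whose successive quotients have dimensions $\nu_1,\nu_2,\dots$. Let $X=\kk[\FF_{(1^d)}]$ be the permutation module on complete flags. The Hecke algebra acts on the right of $X$, commuting with $G$: the operator $T_i+1$ sends a flag to the sum of all flags which agree with it outside dimension $i$. We put
\[
C_d=\mathrm{Im}\big(\kk G\to\End_\kk(X)\big),\qquad \dG^\nu=\Gamma^\nu X,\qquad \dS^\nu=S^\nu X.
\]
Every subquotient of $X$ is a $C_d$-module. This applies to $\dG^\nu$, $\dS^\nu$ and $\kk[\FF_\nu]$.

\begin{theorem}[{\cite{CPS}, \cite[Theorems 3.4c and 3.4g]{BDK}}]\label{thm:morita}
For all $\mu$ and $\nu$, the functor $\Hom_\HH(-,X)$ induces a bijection
\[
\Hom_\HH(V_\mu,V_\nu)\to\Hom_G(\dG^\nu,\dG^\mu).
\]
Moreover, $Z=\Hom_\HH(V^{\otimes d},X)=\bigoplus_\nu\dG^\nu$ is a projective generator of $C_d$-mod.
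\end{theorem}

The equivalence of the introduction is $\alpha=\Hom_{C_d}(Z,-)$. The case $\mu=(1^d)$ of the theorem says that the evaluation map $V^{\otimes d}\to\alpha(X)$ is bijective. This map commutes with $\Sq$ and with $\HH$. Since $\alpha$ is exact, it follows that
\begin{equation}\label{eq:dictionary}
\alpha(\dG^\nu)\simeq\Gamma_q^\nu,\qquad \alpha(\dS^\nu)\simeq S_q^\nu.
\end{equation}

\begin{definition}[{\cite[Definition 3.2]{Det}}]\label{def:bounds}
Call $\nu$ \emph{$\ell$-bounded} if all its parts are less than $\ell$. Then $p(M,\ell)$ is the supremum of the integers $a$ such that $\alpha(M)$ has a projective resolution whose first $a$ terms are direct sums of modules $\Gamma^\nu_q$ with $\nu$ $\ell$-bounded. The bound $i(N,\ell)$ is defined in the same way from injective coresolutions of $\alpha(N)$ and the modules $S_q^\nu$.
\end{definition}

\section{Comparison of Ext-groups in low degree}\label{sec:ext}

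Here we prove Theorem \ref{thm:main}. The first subsection contains the group theory, and the second the homological algebra.

\subsection{Good modules}

\begin{definition}
A $C_d$-module is \emph{good} if it is projective and injective as a $\kk G$-module.
\end{definition}

\begin{lemma}\label{lem:good}
If $\nu$ is $\ell$-bounded, then $\dG^\nu$, $\dS^\nu$ and $\kk[\FF_\nu]$ are good.
\end{lemma}

\begin{proof}
Decompose $X$ as a direct sum according to the fibres of the map $\FF_{(1^d)}\to\FF_\nu$. The $T_i$ with $i\in J(\nu)$ preserve each summand. So each of the three modules is a direct sum of subspaces indexed by $\FF_\nu$ and permuted accordingly by $G$. In other words, it is induced from the stabilizer of a flag in $\FF_\nu$. This stabilizer has order
\[
q^{d(d-1)/2}\prod_j\prod_{r=1}^{\nu_j}(q^r-1),
\]
which is prime to $p$ because every $\nu_j<\ell$. By Maschke's theorem all its modules are projective and injective, and induction preserves both properties.
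\end{proof}

\subsection{The comparison complex}

Let $M$ and $N$ be $C_d$-modules, and let $R$ be $C_d$ or $\kk G$. Applying $\Hom_R(-,N)$ to the bar resolution of $M$ gives a complex
\[
\BarC^n_R(M,N)=\Hom_\kk(R^{\otimes n}\otimes M,N)\qquad(n\geq0)
\]
with cohomology $\Ext_R^*(M,N)$. The surjection $\kk G\to C_d$ maps one bar resolution onto the other, over the identity of $M$. It therefore makes $\BarC_{C_d}(M,N)$ a subcomplex of $\BarC_{\kk G}(M,N)$, and the inclusion induces \eqref{eq:map}.

\begin{definition}
The \emph{comparison complex} is $Q(M,N)=\BarC_{\kk G}(M,N)/\BarC_{C_d}(M,N)$, taken to be zero in negative degrees.
\end{definition}

By construction, there is an exact sequence
\begin{equation}\label{eq:les}
H^{n-1}Q(M,N)\to\Ext^n_{C_d}(M,N)\to\Ext^n_{\kk G}(M,N)\to H^nQ(M,N).
\end{equation}

\begin{lemma}\label{lem:Q}
The complex $Q(M,N)$ is zero in degree $\leq0$ and is an exact functor of each variable. It is acyclic if $M$ or $N$ is good.
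\end{lemma}

\begin{proof}
We have $Q^n(M,N)=\Hom_\kk(L_n\otimes M,N)$, where $L_n$ is the kernel of $(\kk G)^{\otimes n}\to C_d^{\otimes n}$. This is exact in $M$ and in $N$, and $L_0=0$.

Since $\Hom_{C_d}=\Hom_{\kk G}$ on $C_d$-modules, a good module is also projective and injective over $C_d$. So if $M$ or $N$ is good, both bar complexes have cohomology $\Hom_{\kk G}(M,N)$, concentrated in degree $0$, and the inclusion is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{thm:shift}
Let $a,b\geq0$, and suppose that there are exact sequences of $C_d$-modules
\[
0\to M'\to P_{a-1}\to\dots\to P_0\to M\to0,\qquad
0\to N\to E^0\to\dots\to E^{b-1}\to N'\to0
\]
in which all $P_j$ and $E^j$ are good. Then $H^nQ(M,N)=0$ for $n\leq a+b$.
\end{theorem}

\begin{proof}
Cut the two sequences into short exact sequences. By Lemma \ref{lem:Q}, each piece gives a short exact sequence of comparison complexes with acyclic middle term, so all its connecting maps are bijective. Hence
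\[
H^nQ(M,N)\simeq H^{n-a}Q(M',N)\simeq H^{n-a-b}Q(M',N')\qquad\text{for all }n\in\mathbb Z.
\]
The last complex is zero in degree $\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any integers $0\leq a\leq p(M,\ell)$ and $0\leq b\leq i(N,\ell)$. By \eqref{eq:dictionary} and Lemma \ref{lem:good}, the resolutions of Definition \ref{def:bounds} give sequences as in Theorem \ref{thm:shift}. By \eqref{eq:les}, the map \eqref{eq:map} is then surjective for $n\leq a+b$ and injective for $n\leq a+b+1$.
\end{proof}

\section{An example: cohomology of the divided flag module $\dG^d$}\label{sec:example}

We now turn to Theorem \ref{thm:application}. Two exact sequences, both read off from one basis of $X$, give the range $3(\ell-1)$. One of them also identifies the Ext-groups with the homology of a bar complex, which we then compute.

\subsection{The range of the comparison}

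Each $J\subseteq I$ equals $J(\nu)$ for a unique composition $\nu$ with positive parts, and this $\nu$ has $d-\#J$ parts. We write $\dG^J=\dG^\nu$ and $X_J=\kk[\FF_\nu]$, and let $W_J=W_\nu$ be the subgroup generated by the $s_i$ with $i\in J$. Thus $\dG^I=\dG^d$ and $X_I=\kk$. The parts of $\nu$ are at most $\#J+1$, so Lemma \ref{lem:good} gives
\begin{equation}\label{eq:small}
\dG^J\text{ and }X_J\text{ are good whenever }\#J\leq\ell-2.
\end{equation}
Let $\pi_J\colon X\to X_J$ forget the subspaces with dimension in $J$. The description of $T_i+1$ shows that $\ker\pi_{\{i\}}=\dG^{\{i\}}$.

Let $f_0$ be the standard complete flag and $B$ its stabilizer. By the Bruhat decomposition, every complete flag can be written $f=uwf_0$ with $u\in B$ and a unique $w\in W$. We call $|w|$ the length of $f$, and put $\Des f=\{i\in I:|ws_i|<|w|\}$. The Bruhat decomposition also shows that each partial flag in the basis of $X_K$ is the image of exactly one $f$ with $K\cap\Des f=\emptyset$. The next lemma uses the classical apartment classes of Solomon \cite{Sol}; see also \cite{Bjo}.

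\begin{lemma}\label{lem:basis}
There is a basis $(b_f)$ of $X$, indexed by the complete flags, such that $\dG^J$ is spanned by the $b_f$ with $J\subseteq\Des f$, and $\ker\pi_K$ is spanned by the $b_f$ with $K\cap\Des f\neq\emptyset$.
\end{lemma}

\begin{proof}
For each $f$, choose an expression $f=uwf_0$ and set
\[
b_f=\sum_{v\in W_{\Des f}}(-1)^{|v|}\,uwvf_0.
\]
As $w$ is the longest element of $wW_{\Des f}$, the vector $b_f$ is $f$ plus a combination of shorter flags. So the $b_f$ form a basis. For $i\in\Des f$, the terms $v$ and $vs_i$ cancel under $\pi_{\{i\}}$. Hence $\pi_K(b_f)=0$ if $K$ meets $\Des f$. The remaining $b_f$ are $\dim X_K$ in number and $\pi_K$ is onto, which gives the claim on $\ker\pi_K$. The claim on $\dG^J=\bigcap_{i\in J}\ker\pi_{\{i\}}$ follows.
\end{proof}

\begin{proposition}\label{prop:sequences}
For every $K\subseteq I$, the following sequences of $C_d$-modules are exact:
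\begin{gather}
\dots\to\bigoplus_{J\subseteq K,\ \#J=2}\dG^J\to\bigoplus_{J\subseteq K,\ \#J=1}\dG^J\to X\to X_K\to0,\label{eq:koszul}\\
0\to\dG^d\to X\to\bigoplus_{\#J=1}X_J\to\bigoplus_{\#J=2}X_J\to\dots\to X_I\to0.\label{eq:tits}
\end{gather}
Here the summands indexed by $J$ and $J\cup\{i\}$ are linked by $(-1)^{t-1}$ times the inclusion or the projection, where $i$ is the $t$-th smallest element of $I\setminus J$.
\end{proposition}

\begin{proof}
Remove $X_K$ from \eqref{eq:koszul} and $\dG^d$ from \eqref{eq:tits}. By Lemma \ref{lem:basis}, what remains splits, as a complex of vector spaces, into one summand for each $f$. This summand has a basis indexed by the subsets of $K\cap\Des f$ in the first case, and of $I\setminus\Des f$ in the second. Up to the signs of the basis vectors, it is the augmented chain or cochain complex of the simplex on that set. It is therefore exact, unless the set is empty, in which case it is the line $\kk b_f$ in degree $0$. By Lemma \ref{lem:basis} again, these lines add up to $X_K$ and to $\dG^d$ respectively.
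\end{proof}

The sequence \eqref{eq:tits} is the Solomon--Tits resolution. The case $K=I$ of \eqref{eq:koszul} shows that $\kk=X/\sum_i\dG^{\{i\}}$, so that $\alpha(\kk)\simeq\Lambda_q^d$.

\begin{proposition}\label{prop:range}
We have $H^nQ(\kk,\dG^d)=0$ for $n\leq3(\ell-1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:small}, the first $\ell-1$ terms of the resolution \eqref{eq:koszul} of $X_K$ are good. Permutation modules are isomorphic to their contragredients. So the contragredient of \eqref{eq:koszul} is a coresolution of $X_K$ by direct sums of quotients of $X$, and its first $\ell-1$ terms are good. Since $\kk=X_I$, Theorem \ref{thm:shift} gives
\[
H^mQ(\kk,X_K)=0\qquad\text{for all }K\text{ and all }m\leq2(\ell-1).
\]

Now let $n\leq3(\ell-1)$ and $Y^j=\bigoplus_{\#K=j}X_K$. Then $H^{n-j}Q(\kk,Y^j)=0$ for every $j$, because either $j\leq\ell-2$ and $Y^j$ is good, or $n-j\leq2(\ell-1)$. Cut \eqref{eq:tits} into sequences $0\to N^j\to Y^j\to N^{j+1}\to0$, with $N^0=\dG^d$ and $N^d=0$. The connecting maps are then surjections
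\[
0=H^{n-d}Q(\kk,N^d)\twoheadrightarrow\dots\twoheadrightarrow H^{n-1}Q(\kk,N^1)\twoheadrightarrow H^nQ(\kk,N^0).\qedhere
\]
\end{proof}

\subsection{The bar complex of the quantum divided power algebra}

Let $\zeta\in\kk^\times$ be any element of finite order $\ell\geq2$. Let $\cA$ be the commutative algebra with basis $(x_a)_{a\geq0}$ and product $x_ax_b=\binom{a+b}{a}_\zeta x_{a+b}$. Its reduced bar complex $\cB(\cA)$ has a basis of words $[\nu_1,\dots,\nu_n]=[x_{\nu_1}|\cdots|x_{\nu_n}]$ in positive integers. Such a word has degree $n$ and weight $\sum\nu_t$, and
\begin{equation}\label{eq:bar}
\partial[\nu_1,\dots,\nu_n]=\sum_{t=1}^{n-1}(-1)^{t-1}\binom{\nu_t+\nu_{t+1}}{\nu_t}_{\!\zeta}\,[\nu_1,\dots,\nu_t+\nu_{t+1},\dots,\nu_n].
\end{equation}
We write $*$ for the shuffle product and $\cB(\cA)_d$ for the part of weight $d$. For $\zeta=q$, this part is the complex $D_\bullet(1^d)$ of \cite{Det}.

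\begin{proposition}\label{prop:identify}
For $\zeta=q^{-1}$, we have $\Ext^n_{C_d}(\kk,\dG^d)\simeq H_{d-n}(\cB(\cA)_d)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:morita}, the case $K=I$ of \eqref{eq:koszul} is a projective resolution of $\kk$ over $C_d$. Its term of degree $n$ is the sum of the $\dG^\nu$ over the compositions with $d-n$ positive parts. We compute the result of applying $\Hom_{C_d}(-,\dG^d)$.

For $U\subseteq W$, put $h(U)=\sum_{w\in U}(-q)^{-|w|}T_w$. Let $\DD_\nu$ be the set of shortest elements of the cosets $W_\nu w$. An element $y=\sum a_wT_w$ satisfies $yT_i=-y$ exactly when $a_{ws_i}=-q^{-1}a_w$ for all $w$ with $|ws_i|>|w|$. Hence $\Gamma^d\HH=\kk\,h(W)$, and $v_\nu\mapsto h(W_\nu)$ defines an $\HH$-linear map $V_\nu\to\HH$. This map is injective, since the vectors $v_\nu T_w$ with $w\in\DD_\nu$ span $V_\nu$ and their images have disjoint supports. As $h(W)=h(W_\nu)h(\DD_\nu)$, we conclude that $\Gamma^dV_\nu$ is the line spanned by $v_\nu h(\DD_\nu)$. By Theorem \ref{thm:morita}, $\Hom_{C_d}(\dG^\nu,\dG^d)$ is thus a line, spanned by
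\[
[\nu]\colon x\mapsto x\,h(\DD_\nu).
\]

Let $\mu$ be obtained from $\nu$ by merging the parts $\nu_t$ and $\nu_{t+1}$. Then $h(\DD_\nu)=h(\DD_\nu\cap W_\mu)\,h(\DD_\mu)$, and the first factor acts on $\dG^\mu$ by the scalar
\[
\sum_{w\in\DD_\nu\cap W_\mu}q^{-|w|}=\binom{\nu_t+\nu_{t+1}}{\nu_t}_{\!q^{-1}}.
\]
So $[\nu]$ restricts on $\dG^\mu$ to this multiple of $[\mu]$, and the differential is \eqref{eq:bar}.
\end{proof}

Put $m_0=1$ and $m_i=\ell p^{i-1}$ for $i\geq1$, and let $r_i=m_{i+1}/m_i$. Let $u_{i,n}$ be the word with $n$ letters which are alternately $m_i$ and $m_{i+1}-m_i$, the last one being $m_i$. For $e\in\{0,1\}$, the word $u_{i,2b+e}$ has weight $bm_{i+1}+em_i$. It is the word denoted $c_i(br_i+e)$ in \cite{Det}.

\begin{theorem}[{\cite[Theorem 4.12]{Det}}]\label{thm:bar}
The products $u_{0,n_0}*u_{1,n_1}*u_{2,n_2}*\cdots$, where $(n_i)$ runs over the finitely supported sequences of non-negative integers, are cycles. Their classes form a basis of $H_*(\cB(\cA))$.
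\end{theorem}

\begin{proof}
Expand integers as $a=\sum a_im_i$ with $0\leq a_i<r_i$. The $q$-Lucas theorem \cite[Proposition 2.2]{Des}, combined with the usual one, states that
\[
\binom ab_{\!\zeta}=\binom{a_0}{b_0}_{\!\zeta}\prod_{i\geq1}\binom{a_i}{b_i}\quad\text{in }\kk.
\]
Hence $x_ax_b\neq0$ exactly when the addition of $a$ and $b$ involves no carry. So $z_i=x_{m_i}$ satisfies $z_i^{r_i}=0$, and $\prod z_i^{a_i}$ is a non-zero multiple of $x_a$. This means that
\[
\cA\simeq\bigotimes_{i\geq0}\kk[z_i]/(z_i^{r_i}).
\]

For augmented $\kk$-algebras $R$ and $R'$, the shuffle map $\cB(R)\otimes\cB(R')\to\cB(R\otimes R')$ is a quasi-isomorphism. This is the Eilenberg--Zilber theorem \cite[Chapter VIII, \S8]{Mac}. Only finitely many factors of $\cA$ contribute to a given weight. By the K\"unneth formula, it is therefore enough to treat a single factor $R=\kk[z]/(z^r)$. Up to non-zero scalars, the corresponding words are
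\[
u_0=[\,],\quad u_1=[z],\quad u_2=[z^{r-1}|z],\quad u_3=[z|z^{r-1}|z],\quad\dots
\]

Adjacent letters of $u_n$ have product zero. So in the bar resolution $R\otimes\cB(R)$ of $\kk$, the boundary of $1\otimes u_n$ is $z\otimes u_{n-1}$ for odd $n$, and $z^{r-1}\otimes u_{n-1}$ for even $n>0$. Thus $\bigoplus_nR\otimes u_n$ is a subcomplex, isomorphic to the periodic free resolution
\[
\cdots\xrightarrow{\ z\ }R\xrightarrow{z^{r-1}}R\xrightarrow{\ z\ }R
\]
of $\kk$. Its inclusion is a map of free resolutions over the identity of $\kk$, hence a homotopy equivalence. Applying $\kk\otimes_R-$ shows that the $u_n$ are cycles whose classes form a basis of $H_*(\cB(R))$.
\end{proof}

Recording the weight, and the weight minus the degree, of each basis element gives the Ext-groups.

\begin{corollary}\label{cor:series}
The dimension of $\Ext^n_{\Sq}(\Lambda^d_q,\Gamma_q^d)$ is the coefficient of $\sigma^d\tau^n$ in
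\[
\prod_{i\geq0}\frac{1+\sigma^{m_i}\tau^{m_i-1}}{1-\sigma^{m_{i+1}}\tau^{m_{i+1}-2}}.
\]
\end{corollary}

\begin{remark}
The corollary holds for any $q\in\kk^\times$ of finite order $\ell\geq2$, prime power or not. Indeed, the quantum exterior algebra has a PBW basis, so it is Koszul, and so the subspaces $\ker(T_i+1)$ of $V^{\otimes d}$ are spanned by subsets of a common basis \cite[Chapters 1, 2 and 4]{PP}. As in Proposition \ref{prop:sequences}, the projective modules $\Gamma_q^\nu$ then resolve $\Lambda_q^d$. Since $\Hom_{\Sq}(\Gamma_q^\nu,\Gamma_q^d)=\Gamma^dV_\nu$, the computation in Proposition \ref{prop:identify} applies unchanged.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:application}]
The isomorphism follows from Proposition \ref{prop:range} and \eqref{eq:les}. As $\ell\geq2$ divides $p-1$, we have $p\geq3$, so $m_2-2\geq3\ell-2$. Modulo $\tau^{3\ell-2}$, the series of Corollary \ref{cor:series} therefore reduces to
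\[
\frac{(1+\sigma)(1+\sigma^\ell\tau^{\ell-1})}{1-\sigma^\ell\tau^{\ell-2}}
=(1+\sigma)\Big(1+(1+\tau)\sum_{m\geq1}\sigma^{m\ell}\tau^{m(\ell-2)}\Big).\qedhere
\]
\end{proof}

\begin{example}
For $d=3\ell$, the only non-zero groups $H^n(G,\dG^d)$ with $n\leq3\ell-3$ are lines in degrees $3\ell-6$ and $3\ell-5$. If $p=3$, which forces $\ell=2$, the term $\sigma^{m_2}\tau^{m_2-2}$ gives an Ext-class in degree $3\ell-2$. Its image in $H^{3\ell-2}(G,\dG^d)$ is non-zero, by Proposition \ref{prop:range} and \eqref{eq:les}.
\end{example}

\begin{example}
For $d=\ell$, the range $3(\ell-1)$ cannot be increased. The resolution \eqref{eq:koszul} of $\kk$ has length $\ell-1$, so $\Ext^{3\ell-2}_{C_d}(\kk,\dG^\ell)=0$. On the other hand, \eqref{eq:tits} and \eqref{eq:small} give $H^{3\ell-2}(G,\dG^\ell)\simeq H^{2\ell-1}(G,\kk)$, and Quillen \cite{Qui} showed that this last group is non-zero.
\end{example}

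\end{document}
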